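# Well-posedness of the modified Euler–Poisson equation by one application of the implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tığlay's theorem that the modified Euler–Poisson equation is locally well-posed in $H^{s-1}(\mathbb T^m)\times H^s(\mathbb T^m)$ for every $m\ge1$ and every real $s>m/2+1$. The particle acceleration satisfies a single equation in divergence form, whose linearization at the zero solution is $1-\Delta$. The implicit function theorem solves this equation for small data, and an exact scaling covers all data. The same construction gives Tığlay's theorem on analyticity in space and time.

## 1. Introduction

The modified Euler–Poisson equation on $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$ is

$$
\partial_t n+\operatorname{div}(nv)=0,\qquad
\partial_t v+(v\cdot\nabla)v+\nabla(1-\Delta)^{-1}n=0. \tag{mEP}
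$$

Write $\|f\|_r=\|(1-\Delta)^{r/2}f\|_{L^2}$ for the norm of $H^r$, whether $f$ is scalar, vector or matrix valued. Fix $m\ge1$ and a real number $s>m/2+1$. The space of data is

$$
Y=H^{s-1}(\mathbb T^m;\mathbb R)\times H^s(\mathbb T^m;\mathbb R^m),
\qquad \|(n_0,v_0)\|_Y=\|n_0\|_{s-1}+\|v_0\|_s .
$$

On a time interval $K$, solutions are sought in

$$
Z(K)=C(K;Y)\cap C^1(K;H^{s-2}\times H^{s-1}).
$$

**Theorem 1.** *There is $\delta=\delta(m,s)>0$ with the following properties. For $T>0$ let*

$$
B_T=\{(n_0,v_0)\in Y:\ T^2\|n_0\|_{s-1}+T\|v_0\|_s<\delta\}.
$$

1. *Each $(n_0,v_0)\in B_T$ is the initial value of a solution $(n,v)\in Z([-T,T])$ of (mEP).*
2. *The solution map $B_T\to Z([-T,T])$ is continuous.*
3. *For any interval $K\ni0$, two solutions in $Z(K)$ with the same initial value coincide.*

**Theorem 2.** *If $(n_0,v_0)\in B_T$ is real analytic, then the solution is real analytic on $(-T,T)\times\mathbb T^m$.*

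Every bounded subset of $Y$ lies in some $B_T$, so there is no restriction on the size of the data. There is also no sign condition on $n_0$. Thus Theorem 1 contains the main theorem of Tığlay [T, Theorem 1], and Theorem 2 contains [T, Theorem 2]. The Hamiltonian results of [T] are independent of these and are not considered here.

### Previous proofs

Tığlay follows Ebin and Marsden [EM]. She writes (mEP) as an ordinary differential equation over the group of $H^s$ diffeomorphisms $\gamma$. The main work is to estimate the dependence on $\gamma$ of

$$
\big(\nabla(1-\Delta)^{-1}(\zeta\circ\gamma^{-1})\big)\circ\gamma,\qquad \zeta\in H^{s-1}.
$$

Analyticity has a separate proof, by the abstract Cauchy–Kowalevski theorem. The one-dimensional equation was studied further by Wei [W].

The unmodified system has $e^\phi-\Delta\phi=n$ in place of $\phi-\Delta\phi=n$. Lannes, Linares and Saut [LLS] treat it by energy methods. The shortest argument I know that adapts to Theorem 1 is Inci's proof for that system on $\mathbb R^3$ [I2, §2]. When it is specialized to (mEP), its nonlinear elliptic lemmas drop out and four ingredients remain:

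- **(a)** the theory of composition and inversion in the $H^s$ diffeomorphism group [IKT];
- **(b)** inversion of the elliptic operator conjugated by $\gamma$, with analytic dependence on $\gamma$, by the inverse function theorem;
- **(c)** the existence and parameter dependence theorem for ODEs in Banach spaces;
- **(d)** for uniqueness, the theorem that a vector field in $C_tH^s$ has a flow of class $H^s$ [I1].

### What is new

The contribution is the proof. Its main point is the reduction of (mEP) to equation (4) below, whose only unknown is the acceleration on the whole time interval.

- A single use of the implicit function theorem at the origin replaces both (b) and (c). The only differential operator inverted is $1-\Delta$.
- The divergence form puts every product in (4) in the algebra $H^{s-1}$. We never multiply or compose in $H^{s-2}$, which has negative order when $m=1$ and $s<2$.
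- Of (a) we need only one lemma for maps near the identity, and we prove it.
- Two elementary energy identities replace (d).
- Theorem 2 follows from the symmetries of (4), with no estimates in spaces of analytic functions.

No commutator estimate, regularization of the equation or weak limit is used.

The individual devices have precedents. Proving existence by time rescaling and the implicit function theorem on a path space is Robbin's idea for ODEs [R]. Lagrangian equations in divergence form with coefficients in a Banach algebra are used by Danchin [D] for viscous fluids. Zheligovsky and Frisch [ZF] invert only the flat Laplacian in their recursive construction of Lagrangian Taylor series. Solving for the force rather than the potential appears in [I2]. The lemma below is a variant of results in [IKT], and the uniqueness proof is a standard relative energy estimate. Theorem 2 uses the parameter trick associated with Angenent [A]; Shnirelman [S] uses its scaling part for particle trajectories.

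## 2. Tools and notation

Besides calculus, we use three textbook facts.

**Sobolev's theorem.** If $\sigma>m/2$, then $\|fg\|_\sigma\le C\|f\|_\sigma\|g\|_\sigma$, and $H^{\sigma+k}$ embeds continuously in $C^k$ for $k=0,1,2,\dots$

**Interpolation** [BL, §5.4]. A linear operator of norm at most $M$ on both $H^0$ and $H^b$ has norm at most $M$ on $H^r$ for $0\le r\le b$. Applied to multiplication by $f\in H^{s-1}$, this gives

$$
\|fg\|_r\le C\|f\|_{s-1}\|g\|_r,\qquad 0\le r\le s-1. \tag{1}
$$

**The implicit function theorem** [De, §15]. Let $F(a,q)$ be an analytic map between Banach spaces, defined near $(0,0)$. Suppose that $F(0,0)=0$ and that $D_aF(0,0)$ is an isomorphism. Then there are arbitrarily small $\varepsilon,\delta>0$ such that, for $\|q\|<\delta$, the equation $F(a,q)=0$ has exactly one solution with $\|a\|<\varepsilon$. This solution is an analytic function of $q$. (The $C^1$ version suffices for Theorem 1.)

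For a displacement $u\in H^s(\mathbb T^m;\mathbb R^m)$ with Jacobian matrix $Du=(\partial_ju_i)_{ij}$, put

$$
\gamma=\mathrm{id}+u,\qquad J=\det(I+Du),\qquad A=(I+Du)^{-1}=\sum_{k\ge0}(-Du)^k. \tag{2}
$$

By Sobolev's theorem we can fix a ball $U=\{\|u\|_s<\kappa\}$ on which this series converges geometrically in $H^{s-1}$, and on which $|Du|\le\frac12$ pointwise in operator norm.

For $u\in U$ we have $|A|\le2$ and $2^{-m}\le J\le2^m$. The map $x\mapsto y-u(x)$ is a contraction of $\mathbb R^m$ for each $y$, so $\gamma$ is bijective. It commutes with lattice translations, and hence is a $C^1$ diffeomorphism of $\mathbb T^m$.

## 3. Proof of Theorem 1

The equation says that the density is transported by the flow and that the acceleration field $E=\partial_tv+(v\cdot\nabla)v$ satisfies $(1-\Delta)E+\nabla n=0$. Step 1 solves this relation in particle coordinates. Steps 2 and 3 return to the original coordinates, and Step 4 proves uniqueness.

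### Step 1. Solving for the acceleration

Let $X^r=C([-1,1];H^r)$. Given a vector-valued $a\in X^s$ and data $q=(n_0,v_0)\in Y$, both small, set

$$
u(t)=tv_0+\int_0^t(t-\tau)\,a(\tau)\,d\tau. \tag{3}
$$

Define $J$ and $A$ from $u(t)$ by (2). With $e_1,\dots,e_m$ the standard basis of $\mathbb R^m$, consider the equation

$$
\boxed{\;F_i(a,q):=Ja_i-\operatorname{div}\big(JAA^{\mathsf T}\nabla a_i-n_0Ae_i\big)=0,\qquad i=1,\dots,m.\;} \tag{4}
$$

The entries of $a$, $Da$, $Du$ and $n_0$ are bounded linear functions of $(a,q)$ with values in the Banach algebra $X^{s-1}$. Moreover, $J$ is a polynomial in $Du$, and $A$ is a convergent power series in $Du$. Therefore $F$ is an analytic map from a neighbourhood of the origin in $X^s\times Y$ to $X^{s-2}$.

Since $J=1$ and $A=I$ at the origin,

$$
F(a,q)=(1-\Delta)a+\nabla n_0+O\big(\|a\|_{X^s}^2+\|q\|_Y^2\big).
$$

The operator $1-\Delta:X^s\to X^{s-2}$ is an isomorphism, so the implicit function theorem applies. Take its constants with $\varepsilon+\delta<\kappa$. This defines the number $\delta$ in Theorem 1.

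For each $q\in B_1$ we obtain a unique solution $a$ of (4) with $\|a\|_{X^s}<\varepsilon$, and it depends analytically on $q$. By (3), $u\in C^2([-1,1];H^s)$ also depends analytically on $q$, and $u(t)\in U$ for $|t|\le1$.

### Step 2. Changing coordinates

For $u\in U$ write $R_uf=f\circ(\mathrm{id}+u)^{-1}$.

**Lemma.** *For $0\le r\le s$, the map $(u,f)\mapsto R_uf$ is continuous from $U\times H^r$ to $H^r$.*

*Proof.* For smooth $f$, a change of variables and the chain rule give

$$
\|R_uf\|_0^2=\int J|f|^2,\qquad \nabla R_uf=R_u(A^{\mathsf T}\nabla f). \tag{5}
$$

By density these identities extend to $H^0$ and $H^1$ respectively. So the operators $R_u$, $u\in U$, are uniformly bounded on $H^0$ and $H^1$, and by interpolation on $H^r$ for $0\le r\le1$.

First let $0\le r<1$. If $u,u'\in U$ and $x+u(x)=x'+u'(x')$, then

$$
|x-x'|\le\tfrac12|x-x'|+\|u-u'\|_{L^\infty}.
$$

So the two inverse maps differ by at most $2\|u-u'\|_{L^\infty}$. For smooth $f$, Hölder's inequality on the Fourier side and the uniform $H^1$ bound now give

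$$
\|R_uf-R_{u'}f\|_r\le\|R_uf-R_{u'}f\|_0^{1-r}\,\|R_uf-R_{u'}f\|_1^{r}\le C_f\|u-u'\|_{L^\infty}^{1-r}.
$$

Smooth functions are dense in $H^r$ and the $R_u$ are uniformly bounded there, so joint continuity follows.

Now let $1\le r\le s$, and assume the lemma for $r-1$. By (1) and (2), the map $(u,f)\mapsto A^{\mathsf T}\nabla f$ is continuous from $U\times H^r$ to $H^{r-1}$. By (5) and the assumption, both $R_uf$ and $\nabla R_uf$ are then continuous functions of $(u,f)$ with values in $H^{r-1}$. Since $\|g\|_r^2=\|g\|_{r-1}^2+\|\nabla g\|_{r-1}^2$, the lemma holds for $r$. ∎

### Step 3. Existence and continuous dependence

For $q\in B_1$, take $a$ and $u$ from Step 1. At each time define

$$
n=R_u(n_0/J),\qquad v=R_u(\partial_tu),\qquad E=R_ua. \tag{6}
$$

Then $(n,v)(0)=q$. The function $n_0/J=n_0\det A$ depends continuously on $(t,q)$ in $H^{s-1}$. By the lemma, $E(t)\in H^s$, and $(n(t),v(t))\in Y$ is jointly continuous in $(t,q)$. As $[-1,1]$ is compact, $q\mapsto(n,v)$ is continuous from $B_1$ to $C([-1,1];Y)$.

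We check the two equations. Let $\varphi\in C^\infty(\mathbb T^m)$. The substitution $y=\gamma(t,x)$ gives

$$
\frac{d}{dt}\int n\varphi\,dy=\frac d{dt}\int n_0\,\varphi(\gamma)\,dx
=\int n_0\,\partial_tu\cdot(\nabla\varphi)(\gamma)\,dx=\int nv\cdot\nabla\varphi\,dy .
$$

This is the first equation of (mEP).

Next put $\psi=\varphi\circ\gamma$, which lies in $C^1\subset H^1$ at each time. The same substitution and (5) give

$$
\begin{aligned}
\int\big[E_i\varphi+(\nabla E_i-ne_i)\cdot\nabla\varphi\big]\,dy
&=\int\big[Ja_i\psi+(JA^{\mathsf T}\nabla a_i-n_0e_i)\cdot A^{\mathsf T}\nabla\psi\big]\,dx\\
&=\langle F_i(a,q),\psi\rangle_{H^{-1},H^1}=0 .
\end{aligned}
$$

Hence $E=-\nabla(1-\Delta)^{-1}n$. The maps $\gamma$ and $\partial_tu$ are $C^1$ in $(t,x)$, so $v$ is $C^1$ by the inverse function theorem. Differentiating $v(t,\gamma(t,x))=\partial_tu(t,x)$ in $t$ gives $\partial_tv+(v\cdot\nabla)v=E$. This is the second equation of (mEP).

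Because $H^{s-1}$ is an algebra, the map

$$
(n,v)\mapsto\big(\operatorname{div}(nv),\ (v\cdot\nabla)v+\nabla(1-\Delta)^{-1}n\big)
$$

is continuous from $Y$ to $H^{s-2}\times H^{s-1}$. Integrating (mEP) in time therefore shows that $(n,v)$ belongs to $Z([-1,1])$ and depends continuously on $q$ in that space. This proves assertions 1 and 2 for $T=1$.

For general $T$ and $(n_0,v_0)\in B_T$, let $(N,V)$ be the solution just constructed with data $(T^2n_0,Tv_0)\in B_1$. Then

$$
n(t)=T^{-2}N(t/T),\qquad v(t)=T^{-1}V(t/T) \tag{7}
$$

solves (mEP) on $[-T,T]$, since the rescaling multiplies the first equation by $T^{-3}$ and the second by $T^{-2}$. It has initial value $(n_0,v_0)$ and depends continuously on it.

### Step 4. Uniqueness

Let $(n,v)$ and $(\tilde n,\tilde v)$ be solutions in $Z(K)$ with the same initial value. Put $w=v-\tilde v$ and $p=(1-\Delta)^{-1}(n-\tilde n)$. Then

$$
\begin{aligned}
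(1-\Delta)\partial_tp&=-\operatorname{div}\big((p-\Delta p)v+\tilde nw\big),\\
\partial_tw&=-(v\cdot\nabla)w-(D\tilde v)w-\nabla p .
\end{aligned}
$$

Here $p\in C(K;C^2)\cap C^1(K;H^1)$ and $w\in C(K;C^1)\cap C^1(K;H^0)$. We may therefore pair the equations with $p$ and $w$ and integrate by parts:

$$
\begin{aligned}
\frac12\frac d{dt}\|p\|_1^2&=\int\Big[\nabla p\cdot(Dv)\nabla p-\tfrac12\big(p^2+|\nabla p|^2\big)\operatorname{div}v+\tilde n\,w\cdot\nabla p\Big],\\
\frac12\frac d{dt}\|w\|_0^2&=\int\Big[\tfrac12|w|^2\operatorname{div}v-w\cdot(D\tilde v)w-w\cdot\nabla p\Big].
\end{aligned}
$$

On each compact subinterval of $K$, the functions $Dv$, $D\tilde v$ and $\tilde n$ are bounded. So $Q=\|p\|_1^2+\|w\|_0^2$ satisfies $|Q'|\le CQ$ there. Since $Q(0)=0$, Gronwall's inequality gives $Q\equiv0$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

By (7) we may take $T=1$. For $q=(n_0,v_0)\in B_1$, let $a$ be the acceleration from Step 1 and write $u[q]$ for the displacement. For $|\lambda|<1$ and $z\in\mathbb R^m$ put

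$$
q_{\lambda,z}=\big(\lambda^2n_0(\cdot+z),\ \lambda v_0(\cdot+z)\big),\qquad
a_{\lambda,z}(t,x)=\lambda^2a(\lambda t,x+z).
$$

Formula (3) assigns to this pair the displacement $u[q](\lambda t,x+z)$. Consequently

$$
F(a_{\lambda,z},q_{\lambda,z})(t,x)=\lambda^2F(a,q)(\lambda t,x+z)=0 .
$$

Also $\|q_{\lambda,z}\|_Y<\delta$ and $\|a_{\lambda,z}\|_{X^s}<\varepsilon$. The uniqueness in Step 1 thus gives $u[q_{\lambda,z}](t,x)=u[q](\lambda t,x+z)$. At $(t,x)=(1,0)$ this reads

$$
u[q](\lambda,z)=u[q_{\lambda,z}](1,0). \tag{8}
$$

If $f$ is real analytic on $\mathbb T^m$, its Fourier coefficients decay exponentially. The series $f(x+z)=\sum_k\hat f(k)e^{ik\cdot z}e^{ik\cdot x}$ then converges in $H^s_x$, uniformly for $z$ in a complex neighbourhood of $\mathbb R^m$, and so is holomorphic in $z$. Hence, for analytic data, $(\lambda,z)\mapsto q_{\lambda,z}$ is an analytic map into $B_1$.

The map $q\mapsto u[q](1,0)$ is analytic by Step 1, because point evaluation is a bounded linear map on $H^s$. By (8), $u[q]$ is analytic on $(-1,1)\times\mathbb T^m$. The diffeomorphism $(t,x)\mapsto(t,\gamma(t,x))$ is therefore analytic, and so is its inverse, since $J>0$. By (6), $n$ and $v$ are analytic. ∎
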